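\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym,enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\done}{{\hfill $\Box$ \medskip}}

\title{The biased odd cycle game on graphs of large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $(1:b)$ Maker-Breaker game on the edges of an $n$-vertex graph $G$ in which Maker wants an odd cycle. Duffus, {\L}uczak and R\"odl asked whether Maker wins once $\chi(G)$ is large in terms of $b$ alone. We prove that he wins if $\chi(G)\ge 2^{O(\log^* n)}\,b\log(2b)$. The earlier bounds were logarithmic in $n$. For vertex-transitive graphs we remove the dependence on $n$ entirely. We also prove the sharp form of a theorem of Ferber, Glebov, Krivelevich, Liu, Palmer, Valla and Vizer on dense graphs: if $\delta(G)\ge\delta n$ and $\chi(G)>2\lfloor 1/(2\delta)\rfloor$, then Maker wins against a bias linear in $n$. Neither the bound on the chromatic number nor the order of the bias can be improved.

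\bigskip\noindent\textbf{Keywords: Maker-Breaker games, DLR conjecture, odd cycle game, Gaussian free field}
\end{abstract}

\section{Introduction}

A $(1:b)$ \emph{Maker-Breaker} game is specified by a finite set, the \emph{board}, and a family of its subsets, the \emph{winning sets}. In each round Maker takes one free element of the board, and then Breaker takes $b$ free elements (or all that remain). Maker wins if he ends up owning a winning set, and Breaker wins if he does not. The positive integer $b$ is the \emph{bias}.

In this paper the board is the edge set of a graph $G$. We write $\mathcal{NC}_k(G)$ for the game in which Maker's goal is a subgraph with no proper $k$-coloring. The case $\mathcal{NC}_2(G)$ is the \emph{odd cycle game}. Duffus, {\L}uczak and R\"odl \cite{DLR} raised the following problem.

\begin{question}\label{q:DLR}
Given $k$ and $b$, does Maker win the $(1:b)$ game $\mathcal{NC}_k(G)$ on every graph $G$ whose chromatic number is large enough in terms of $k$ and $b$?
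\end{question}

Strategy stealing gives a positive answer when $b=1$, but the question is open already for $k=b=2$. Alon, Hefetz and Krivelevich \cite{AHK} proved that, for fixed $k$ and $b$, Maker wins on an $n$-vertex graph if $\chi(G)=\Omega(\log n)$. For the odd cycle game, Ferber, Glebov, Krivelevich, Liu, Palmer, Valla and Vizer \cite{FGK} showed that chromatic number of order $b^2\log^2 b\cdot\log n$ is enough. To our knowledge, no bound smaller than $\log n$ was known for general graphs.

The main theorem of \cite{FGK} concerns dense graphs. It states that if $\delta(G)\ge\delta n$, $\chi(G)>32/\delta$ and $n$ is large, then Maker wins $\mathcal{NC}_2(G)$ for every $b\le\delta^2n/(6400\log_2^2n)$. On the complete graph the critical bias is known to be linear. Breaker can prevent all cycles in $K_n$ when $b\ge n/2$ \cite{BP1}, while Maker builds an odd cycle when $b\le 0.29n$ \cite{BP2}, and even when $b\le 0.31n$ \cite{CMPSS}, for large $n$.

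Our main result makes no assumption on the degrees, and replaces $\log n$ by a function that grows more slowly than any fixed iterate of the logarithm. Recall that $\log^*n$ is the number of times $\log_2$ must be applied to $n$ to obtain a number that is at most $1$.

\begin{theorem}\label{main1}
Let $b$ be a positive integer. Suppose that:
\begin{enumerate}[$(i)$]
\item $G$ is a graph with $n$ vertices, and
\item $\chi(G)\ge 5\cdot10^6\cdot 24^{\log^*n}\cdot b\ln(200b)$.
\end{enumerate}
Then Maker wins the $(1:b)$ game $\mathcal{NC}_2(G)$.
\end{theorem}

Thus a graph of chromatic number $r$ on which Breaker wins the $(1:2)$ odd cycle game has at least as many vertices as a tower of twos of height $\Omega(\log r)$. The earlier results gave $2^{\Omega(r)}$. Since Breaker wins on $K_{2b}$, the dependence on $b$ is optimal up to the logarithmic factor.

Theorem~\ref{main1} does not settle the case $k=2$ of Question~\ref{q:DLR}, as we have not been able to remove the factor $24^{\log^*n}$. We can remove it for vertex-transitive graphs.

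\begin{theorem}\label{main2}
Let $b$ be a positive integer. Suppose that:
\begin{enumerate}[$(i)$]
\item $G$ is a vertex-transitive graph, and
\item $\chi(G)\ge 26000\,b\ln(200b)$.
\end{enumerate}
Then Maker wins the $(1:b)$ game $\mathcal{NC}_2(G)$.
\end{theorem}

Our last result improves both the bias and the chromatic number in the main theorem of \cite{FGK}.

\begin{theorem}\label{main3}
For every $0<\delta<1$ there is a constant $c=c(\delta)>0$ with the following property. Suppose that:
\begin{enumerate}[$(i)$]
\item $G$ is a graph with $n$ vertices,
\item $\delta(G)\ge\delta n$, and
\item $\chi(G)>2\lfloor 1/(2\delta)\rfloor$.
\end{enumerate}
Then Maker wins the $(1:b)$ game $\mathcal{NC}_2(G)$ for every $b\le cn$.
\end{theorem}

The order of the bias is optimal by \cite{BP1}. Condition $(iii)$ is void for $\delta>1/2$. For every $\delta\le1/2$ it is exactly best possible: there are arbitrarily large graphs satisfying $(ii)$, with chromatic number $2\lfloor1/(2\delta)\rfloor$, on which Breaker wins with a constant bias (see Section~\ref{sec:dense}).

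The logarithm in the earlier bounds arises because Maker connects all vertices of a subgraph, and he cannot do so when the degrees are below $\log n$. In our proof of Theorem~\ref{main1} he defends only the cuts around one vertex. We show that there are few such cuts in a subgraph where every vertex has large electrical capacity with respect to the signless Laplacian. We also show that large chromatic number forces such a subgraph. The factor $24^{\log^*n}$ enters only in this second step.

\subsection{Notation}

All graphs are finite and simple. The minimum degree of $G$ is $\delta(G)$, and $E_G(A,B)$ is the set of edges of $G$ joining $A$ to $B$. A \emph{coloring} need not be proper. We put $x_+=\max(x,0)$.

For a graph $H$, a function $g:V(H)\to\mathbb R$ and a vertex $v$, define the \emph{energy} of $g$ and the \emph{capacity} of $v$ by
\[
\En_H(g)=\sum_{uw\in E(H)}\bigl(g(u)+g(w)\bigr)^2,\qquad
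\capa_H(v)=\min\{\En_H(g):g(v)=1\}.
\]
By homogeneity, $\En_H(g)\ge\capa_H(v)g(v)^2$ for every $g$. Passing to a subgraph cannot increase the capacity of a vertex. The matrix $Q$ of the quadratic form $\En_H$ is the signless Laplacian of $H$, and if it is invertible then $Q^{-1}(v,v)=1/\capa_H(v)$. We call a graph with at least one vertex \emph{$D$-rigid} if all its vertices have capacity at least $D$. Every component of a $D$-rigid graph is $D$-rigid.

\bigskip
Section~\ref{sec:aux} contains the lemmas on graphs that we need. We deduce Theorems~\ref{main1} and~\ref{main2} in Section~\ref{sec:main}, and Theorem~\ref{main3} in Section~\ref{sec:dense}.

\section{Preliminaries}\label{sec:aux}

The first of the two main ingredients of Theorem~\ref{main1} finds the subgraph on which Maker will play.

\begin{lemma}\label{key1}
Let $D\ge1$ and let $G$ be a graph with $n$ vertices. If $\chi(G)>128\cdot24^{1+\log^*n}D$, then $G$ has a $D$-rigid subgraph.
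\end{lemma}

Its proof rests on two lemmas. The first shows that large chromatic number forces at least one vertex of large capacity. The perturbation it uses is the classical one for minimizing harmonic maps into spheres \cite{SU}. It has been applied on graphs in the analysis of low-rank semidefinite relaxations; see for instance \cite{MB}.

\begin{lemma}\label{lem:sphere}
Every graph $H$ has an $8$-coloring in which each vertex $v$ has at most $2\,\capa_H(v)$ neighbors of its own color.
\end{lemma}

\textbf{Proof.} Choose unit vectors $\phi_v\in\mathbb R^3$, $v\in V(H)$, that minimize $\sum_{uv\in E(H)}\langle\phi_u,\phi_v\rangle$, and write $p_{uv}=\langle\phi_u,\phi_v\rangle$. Fix $g:V(H)\to\mathbb R$ and $w\in\mathbb R^3$. Let $w_v=w-\langle w,\phi_v\rangle\phi_v$, and replace each $\phi_v$ by the unit vector
\[
\frac{\phi_v+\epsilon g(v)w_v}{\sqrt{1+\epsilon^2g(v)^2|w_v|^2}}.
\]
By minimality, the coefficient of $\epsilon^2$ in the resulting sum is non-negative:
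\[
\sum_{uv\in E(H)}\Bigl(g(u)g(v)\langle w_u,w_v\rangle-\frac{p_{uv}}2\bigl(g(u)^2|w_u|^2+g(v)^2|w_v|^2\bigr)\Bigr)\ge0.
\]
Add these inequalities as $w$ runs over an orthonormal basis. Since $\sum_w|w_v|^2=2$ and $\sum_w\langle w_u,w_v\rangle=1+p_{uv}^2$, we get
\[
\sum_{uv\in E(H)}\Bigl((1+p_{uv}^2)g(u)g(v)-p_{uv}\bigl(g(u)^2+g(v)^2\bigr)\Bigr)\ge0.
\]
Substituting $2g(u)g(v)=(g(u)+g(v))^2-g(u)^2-g(v)^2$ gives
\begin{equation}\label{eq:hardy}
\sum_{uv\in E(H)}(1+p_{uv})^2\bigl(g(u)^2+g(v)^2\bigr)\le\sum_{uv\in E(H)}(1+p_{uv}^2)\bigl(g(u)+g(v)\bigr)^2\le2\En_H(g).
\end{equation}
Color each $v$ by the signs of the three coordinates of $\phi_v$, counting zero as positive. Every monochromatic edge $uv$ has $p_{uv}\ge0$. The lemma follows by applying \eqref{eq:hardy} to a function with $g(v)=1$ and $\En_H(g)=\capa_H(v)$. \done

To make all capacities large we will delete vertices of small capacity one at a time. The next lemma lets us combine the colorings of the graphs that appear along the way. It is a variant of the color reduction of Cole and Vishkin \cite{CV}. Put
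\[
N_0=2,\qquad N_{r+1}=2^{N_r}-1,\qquad k_r=2^{r+1}-2.
\]
By induction $N_r$ exceeds a tower of $r$ twos, so $N_r\ge n$ for $r=\log^*n$.

\begin{lemma}\label{lem:interleave}
Let $r\ge0$ and $k=k_r$. Suppose that each vertex $v$ of a graph $F$ is given integers $0\le a_0(v)\le\dots\le a_k(v)\le N_r$, and that
\[
a_j(u)\le a_{j+1}(v)\qquad\text{whenever $u,v$ are adjacent and $0\le j<k$.}
\]
Then there are integers $t(v)\in[a_0(v),a_k(v)]$ and a coloring of $V(F)$ with $3^{r+1}$ colors such that adjacent vertices of the same color have the same value of $t$.
\end{lemma}

\textbf{Proof.} We use induction on $r$. For $r=0$, take $t(v)=a_0(v)\in\{0,1,2\}$ and use it as the color.

Let $r\ge1$ and $m=k_{r-1}+1$, so that $k=2m$. For $0\le j\le m$, let $I_j(v)$ be the interval of integers $[a_{m-j}(v),a_{m+j}(v)]$. If $u,v$ are adjacent and $j<m$, then $I_j(u)\subseteq I_{j+1}(v)$.

A \emph{$p$-block} is a set of $2^p$ consecutive integers whose smallest element is divisible by $2^p$. Let $h_j(v)$ be the least $p\ge0$ such that $I_j(v)$ lies in one $p$-block. Then $h_1(v)\le\dots\le h_m(v)\le N_{r-1}$, and $h_j(u)\le h_{j+1}(v)$ for adjacent $u,v$. By induction there are integers $p(v)\in[h_1(v),h_m(v)]$ and a coloring with $3^r$ colors such that adjacent vertices of the same color have the same value of $p$.

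Let $\ell(v)$ be the smallest element of the $p(v)$-block containing $a_m(v)$. If $u,v$ are adjacent and have the same color, then $\ell(u)=\ell(v)$. Indeed, $I_1(v)$ contains both $a_m(u)$ and $a_m(v)$, and it lies in one $p(v)$-block.

We claim that for each $v$ there is $i(v)\in\{0,1,2\}$ such that
\[
t(v):=\ell(v)+i(v)2^{p(v)-1}\in I_m(v).
\]
If $p(v)=0$, take $i(v)=0$. Otherwise, since $h_m(v)\ge p(v)$, the interval $I_m(v)$ is not contained in the $(p(v)-1)$-block of $a_m(v)$. So it contains the first element of this block or the first element of the next one, and both have the required form. Finally, add $i(v)$ to the color of $v$. Adjacent vertices with the same new color agree in $p$, $\ell$ and $i$, and hence in $t$. \done

\textbf{Proof of Lemma~\ref{key1}.} Suppose that $G$ has no $D$-rigid subgraph. We may assume $n\ge2$. Order the vertices as $v_1,\dots,v_n$ so that $v_t$ has capacity less than $D$ in $G_t=G[\{v_t,\dots,v_n\}]$. Write $\capa_t$ for $\capa_{G_t}$. Let
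\[
r=\log^*n,\qquad k=k_r,\qquad \epsilon=\frac1{k+1},\qquad D_i=D(1-\epsilon)^{-2i}\quad(0\le i\le k).
\]
Then $D_k=D(1+1/k)^{2k}<8D$. Let $\tau_i(v)$ be the least $t$ such that $v\in V(G_t)$ and $\capa_t(v)<D_i$. By the choice of the ordering this is well defined, and
\[
1\le\tau_k(v)\le\dots\le\tau_0(v)\le n.
\]
For every $t\in[\tau_k(v),\tau_0(v)]$ we have $v\in V(G_t)$ and $\capa_t(v)<8D$.

Call a neighbor $u$ of $v$ a \emph{bad neighbor} of $v$ if $\tau_{i+1}(u)>\tau_i(v)$ for some $0\le i<k$. To count bad neighbors, fix $v$ and $i$, let $t=\tau_i(v)$, and choose $g$ with $g(v)=1$ and $\En_{G_t}(g)<D_i$. If $\tau_{i+1}(u)>t$, then $u\in V(G_t)$ and $\capa_t(u)\ge D_{i+1}$. Hence $D_{i+1}g(u)^2<D_i$, that is, $|g(u)|<1-\epsilon$. So the edge $uv$ contributes more than $\epsilon^2$ to $\En_{G_t}(g)$, and there are fewer than $D_i/\epsilon^2$ such neighbors $u$. Summing over $i$, each vertex has fewer than $8Dk(k+1)^2$ bad neighbors.

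Let $F$ be the spanning subgraph of $G$ consisting of the edges in which neither end is a bad neighbor of the other. Lemma~\ref{lem:interleave} applies to $F$ with $a_j=\tau_{k-j}$. It gives integers $t(v)\in[\tau_k(v),\tau_0(v)]$ and a coloring $\kappa$ with $3^{r+1}$ colors. For each $t$, let $\sigma_t$ be an $8$-coloring of $G_t$ given by Lemma~\ref{lem:sphere}. Color each vertex $v$ by the pair $(\kappa(v),\sigma_{t(v)}(v))$, and let $M$ be the spanning subgraph of $G$ formed by the monochromatic edges.

If $uv$ is an edge of both $M$ and $F$, then $t(u)=t(v)$, and $uv$ is a monochromatic edge of $G_{t(v)}$ under $\sigma_{t(v)}$. So each vertex $v$ lies on at most $2\,\capa_{t(v)}(v)<16D$ such edges. Orient these edges arbitrarily, and orient every other edge of $M$ from a vertex to one of its bad neighbors. All out-degrees are less than
\[
16D+8Dk(k+1)^2\le8D(k+1)^3.
\]
Every subgraph of $M$ therefore has a vertex of degree less than $16D(k+1)^3$, and so
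\[
\chi(M)\le16D(k+1)^3+1\le16D\cdot8^{r+1}.
\]
Taking the product with the coloring by pairs gives $\chi(G)\le8\cdot3^{r+1}\chi(M)\le128\cdot24^{r+1}D$, a contradiction. \done

We turn to the second ingredient, which counts the cuts that Maker has to defend. Let $H$ be a connected graph with a fixed root $o$. For a function $s:V(H)\to\{-1,0,1\}$, call an edge $uv$ \emph{inner} if $s(u)s(v)=-1$, and define the \emph{rim} of $s$ by
\[
\partial s=\{uv\in E(H):s(u)+s(v)\ne0\}.
\]
An edge meeting the support of $s$ is either inner or in the rim. We call $s$ a \emph{patch} if $s(o)=1$ and the inner edges form a connected graph on the support of $s$.

Let $s$ be a patch with support $A$. A component $C$ of $H-A$ is a \emph{hole} if the values of $s$ on $C$ can be changed to $\pm1$ so that all edges meeting $C$ become inner. As $H$ is connected, these values are unique. We say that $s$ is \emph{full} if it has no holes. Filling in all holes of $s$ produces a full patch $\overline s$, and $\partial\overline s\subseteq\partial s$.

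\begin{lemma}\label{lem:fill}
Let $s$ be a full patch with support $A$, and let $s'$ be a patch that agrees with $s$ on its own support $A'\subseteq A$. If $A'$ contains every vertex of $A$ that lies on an edge of $\partial s$, then $\overline{s'}=s$.
\end{lemma}

\textbf{Proof.} All edges meeting $A\setminus A'$ are inner edges of $s$. So each component of $H-A'$ lies either in $A\setminus A'$ or outside $A$. A component of the first kind is a hole of $s'$, and is filled with the values of $s$. A component of the second kind is a component of $H-A$ whose neighbors lie in $A'$. It is not a hole of $s$, and hence not a hole of $s'$. \done

\begin{lemma}\label{key2}
Let $\beta\ge8$, and let $H$ be a connected $(8\beta\ln\beta)$-rigid graph with a root $o$. Then
\[
\sum_{s\text{ a full patch}}\exp\bigl(-100|\partial s|/\beta\bigr)\le1.
\]
\end{lemma}

The proof adapts the method of Easo, Severo and Tassion \cite{EST}, who showed that an infinite uniformly transient graph has at most exponentially many minimal cutsets of a given size around a vertex. The plan of exhibiting each cut as the boundary of a random cluster is theirs, and so is the chain argument in Step~4 below. We need a signed version in which the base of the exponential tends to $1$ as $\beta$ grows. Step~3 uses the known sign symmetry of the Gaussian free field; see \cite{Lupu,DGRSY}.

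We will apply two standard Gaussian inequalities. An event is \emph{increasing} if it is preserved when coordinates are increased.

\begin{theorem}\label{thm:gauss}
Let $(z_i)$ be a finite Gaussian vector.
\begin{enumerate}[$(i)$]
\item \textnormal{(\v{S}id\'ak \cite{Sidak})} If the vector is centered, then $\Prob(|z_i|\le c\text{ for all }i)\ge\prod_i\Prob(|z_i|\le c)$ for every $c>0$.
\item \textnormal{(Pitt \cite{Pitt})} If all covariances are non-negative, then $\Prob(\bigcap_jE_j)\ge\prod_j\Prob(E_j)$ for every finite family of increasing events $E_j$.
\end{enumerate}
\end{theorem}

\textbf{Proof of Lemma~\ref{key2}.} Put $V=V(H)$, $\En=\En_H$, $D=8\beta\ln\beta$ and $\eta=1/\beta$. By rigidity, the matrix $Q$ of $\En$ is positive definite and $Q^{-1}(v,v)\le1/D$ for all $v$. Let $\mu$ be the Gaussian probability measure on $\mathbb R^V$ with density proportional to $\exp(-\En(y)/2\beta)$.

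Given $y\in\mathbb R^V$, call an edge $uv$ \emph{passable} if $|y(u)|,|y(v)|>1/2$ and $y(u)y(v)<0$. If $y(o)>1/2$, let $s_y$ be the patch that equals the sign of $y$ on the vertices reachable from $o$ along passable edges, and is zero elsewhere. For a full patch $s$, let
\[
E_s=\{y:\ y(o)>1/2\text{ and }\overline{s_y}=s\}.
\]
These events are pairwise disjoint, so it suffices to show that $\mu(E_s)\ge\exp(-100|\partial s|/\beta)$.

Fix a full patch $s$ with support $A$. Let $m=|\partial s|$, and note that $m\ge1$ since $\En(s)\ge D$. Let $m_v$ be the number of edges of $\partial s$ at the vertex $v$, so that $\sum_vm_v=2m$.

\medskip
\textbf{Step 1: Changing the measure.} Let $Q'$ be the matrix of the quadratic form
\[
\En'(z)=\sum_{uv\in E(H)\setminus\partial s}\bigl(z(u)+z(v)\bigr)^2+4\sum_{v\in V}m_vz(v)^2.
\]
Comparing the terms edge by edge, we have
\[
\En(s+z)\le8m+\En'(z)\qquad\text{and}\qquad0\le\En'(z)-\En(z)\le4\sum_vm_vz(v)^2.
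\]
The second pair of inequalities yields
\[
\frac{\det Q'}{\det Q}\le\exp\Bigl(\mathrm{tr}\bigl(Q^{-1}(Q'-Q)\bigr)\Bigr)\le\exp\Bigl(4\sum_vm_vQ^{-1}(v,v)\Bigr)\le e^{8m/D}\le e^{8m/\beta}.
\]
From now on $z$ is a random vector with density proportional to $\exp(-\En'(z)/2\beta)$. Comparing the two normalized densities, we obtain
\begin{equation}\label{eq:change}
\mu(E_s)\ge\Bigl(\frac{\det Q}{\det Q'}\Bigr)^{1/2}e^{-4m/\beta}\,\Prob(s+z\in E_s)\ge e^{-8m/\beta}\,\Prob(s+z\in E_s).
\end{equation}
Since $\En'\ge\En$, each $z(v)$ has variance at most $\beta/D$. Therefore
\begin{equation}\label{eq:tail}
\Prob(z(v)\ge1/2)=\Prob(z(v)\le-1/2)\le e^{-D/8\beta}=\eta.
\end{equation}

\medskip
\textbf{Step 2: A sufficient condition for $E_s$.} For $v\in A$ put $x_v=s(v)z(v)+1/2$, and call $v$ \emph{active} if $x_v>0$. A \emph{cluster} is a component of the graph formed by the active vertices and the inner edges between them. Let $W=\{o\}\cup\{v\in A:m_v>0\}$, so that $|W|\le3m$. Consider the events
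\begin{itemize}
\item[$\mathcal A$:] $|z(v)|\le1/2$ for every $v\notin A$ with $m_v>0$;
\item[$\mathcal B$:] $W$ is contained in a single cluster.
\end{itemize}
Suppose that both hold, and let $y=s+z$. A vertex $v\in A$ is active exactly when $s(v)y(v)>1/2$. So an inner edge with one active end is passable exactly when its other end is active. No edge of $\partial s$ is passable: either both its ends are in $W$, where $y$ has the same sign at both, or it has an end outside $A$, where $|y|\le1/2$. Hence $s_y$ is the restriction of $s$ to the cluster of $o$. This cluster contains $W$, so $y\in E_s$ by Lemma~\ref{lem:fill}.

Every edge between $A$ and $V\setminus A$ is in $\partial s$. So the restrictions of $z$ to these two sets are independent, and so are $\mathcal A$ and $\mathcal B$. The event $\mathcal A$ involves at most $m$ vertices. By Theorem~\ref{thm:gauss}$(i)$ and \eqref{eq:tail},
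\begin{equation}\label{eq:A}
\Prob(s+z\in E_s)\ge\Prob(\mathcal A)\,\Prob(\mathcal B)\ge(1-2\eta)^m\,\Prob(\mathcal B)\ge e^{-4m/\beta}\,\Prob(\mathcal B).
\end{equation}
Here and below we use that $1-\xi\ge e^{-2\xi}$ for $0\le\xi\le1/2$.

\medskip
\textbf{Step 3: Marking the clusters.} The vector $x=(x_v)_{v\in A}$ has density proportional to
\begin{equation}\label{eq:density}
\prod_{uv\text{ inner}}\exp\Bigl(-\frac{(x_u-x_v)^2}{2\beta}\Bigr)\prod_{v\in A}\exp\Bigl(-\frac{2m_v(x_v-1/2)^2}{\beta}\Bigr).
\end{equation}
Given $x$, make the following choices independently. Declare each inner edge $uv$ \emph{open} with probability $1-\exp(-2(x_ux_v)_+/\beta)$, and \emph{mark} each $v\in A$ with probability $1-\exp(-4m_v(x_v)_+/\beta)$. We have $\mathbb E(x_v)_+\le\frac12+\frac12\sqrt{\beta/D}\le1$, so
\begin{equation}\label{eq:marks}
\text{the expected number of marked vertices is at most }8m/\beta.
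\end{equation}

In the joint density of $x$, the open edges and the marks, an inner edge $uv$ that is not open and a vertex $v$ that is not marked contribute the factors
\[
\exp\Bigl(-\frac{(|x_u|+|x_v|)^2}{2\beta}\Bigr)\qquad\text{and}\qquad\exp\Bigl(-\frac{2m_v(|x_v|+1/2)^2}{\beta}\Bigr),
\]
respectively. The factor of an open edge $uv$ does not change when $x_u$ and $x_v$ both change sign. Fix $v\in A$, and let $C$ be its component in the graph of open edges. On the event that $C$ contains no mark, changing the sign of $x$ on $C$ thus preserves the joint density. Consequently
\[
\Prob(x_v>0,\ C\text{ has no mark})=\Prob(x_v<0,\ C\text{ has no mark})\le\eta.
\]
Open edges join vertices at which $x$ has the same sign, so if $v$ is active then $C$ lies in its cluster. As $v$ is active with probability at least $1-\eta$, we conclude that
\begin{equation}\label{eq:anchored}
\Prob(v\text{ lies in a cluster containing a mark})\ge1-2\eta\qquad\text{for every }v\in A.
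\end{equation}

\medskip
\textbf{Step 4: Joining the clusters.} For $S\subseteq A$, write $v\leftrightarrow S$ for the event that $v$ lies in a cluster meeting $S$. This event is increasing in $x$, and it has probability at least $1-\eta$ if $v\in S$.

We construct deterministic sets $S_i=\{u_1,\dots,u_i\}$, starting with $u_1=o$. Suppose that some vertex $v\in A$ has $\Prob(v\leftrightarrow S_i)<1-3\eta$. Since the inner edges connect $A$, there is such a vertex that is joined by an inner edge to a vertex $w$ with $\Prob(w\leftrightarrow S_i)\ge1-3\eta$. Take it as $u_{i+1}$. It is not in $S_i$, and it is active with probability at least $1-\eta$, so
\begin{equation}\label{eq:chain}
1-4\eta\le\Prob(u_{i+1}\leftrightarrow S_i)<1-3\eta.
\end{equation}
The construction ends with a set $S_\ell$ such that $\Prob(v\leftrightarrow S_\ell)\ge1-3\eta$ for all $v\in A$.

By \eqref{eq:anchored} and \eqref{eq:chain}, with probability at least $\eta$ the vertex $u_{i+1}$ lies in a cluster that contains a mark and misses $S_i$. The clusters obtained in this way for different $i$ are distinct. Hence $(\ell-1)\eta\le8m/\beta$ by \eqref{eq:marks}.

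By \eqref{eq:density}, the inverse of the covariance matrix of $x$ is positive definite and has non-positive off-diagonal entries. The inverse of such a matrix has non-negative entries, so Theorem~\ref{thm:gauss}$(ii)$ applies to $x$. If $u_{i+1}\leftrightarrow S_i$ for all $i<\ell$, and $w\leftrightarrow S_\ell$ for all $w\in W$, then $\mathcal B$ holds. Therefore
\[
\Prob(\mathcal B)\ge(1-4\eta)^{\ell-1}(1-3\eta)^{3m}\ge\exp\bigl(-8\eta(\ell-1)-18\eta m\bigr)\ge e^{-82m/\beta}.
\]
Together with \eqref{eq:change} and \eqref{eq:A}, this gives $\mu(E_s)\ge e^{-94m/\beta}$, which completes the proof. \done

Maker's strategy will come from Beck's biased version of the Erd\H{o}s-Selfridge criterion.

\begin{theorem}[Beck \cite{Beck}]\label{thm:beck}
Let $\mathcal F$ be a family of subsets of a finite board, and suppose that $\sum_{F\in\mathcal F}2^{-|F|/b}<1/2$. Then a player who takes one element per move, against an opponent who takes $b$, can claim an element of every $F\in\mathcal F$, whichever of them starts.
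\end{theorem}

Our last lemma is used only for Theorem~\ref{main3}. It plays the role of Lemma~2.1 in \cite{FGK}, with edge expansion in place of connectivity and with the optimal bound on the chromatic number.

\begin{lemma}\label{key3}
For every $0<\delta<1$ there is $\gamma>0$ such that every $n$-vertex graph $G$ with $\delta(G)\ge\delta n$ and $\chi(G)>2\lfloor1/(2\delta)\rfloor$ has one of the following properties.
\begin{enumerate}[$(i)$]
\item Every $2$-coloring of $V(G)$ has more than $\gamma n^2$ monochromatic edges.
\item There are disjoint sets $A,B\subseteq V(G)$ such that $A$ spans an edge of $G$, and in the bipartite graph $F=(A\cup B,E_G(A,B))$ at least $\gamma n|S|$ edges leave every set $S$ with $|S|\le|V(F)|/2$.
\end{enumerate}
\end{lemma}

\textbf{Proof.} Let $q=\lfloor1/(2\delta)\rfloor$. Choose $0<\zeta\le\delta/2$ with $2(q+1)(\delta-\zeta)>1$, and put
\[
\alpha=\frac{\delta}{4(q+1)},\qquad\gamma=\frac{\alpha\zeta}{2(q+1)}.
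\]
A \emph{$k$-system} is a partition of $V(G)$ into possibly empty sets $A_1,B_1,\dots,A_k,B_k$ with $|A_i\cup B_i|\ge\alpha n$ for all $i$. We call $A_i$ and $B_i$ \emph{partners}. An edge is \emph{stray} if it does not join two partners, and the system is \emph{good} if it has at most $k\gamma n^2$ stray edges.

Consider a good $k$-system with $k\le q+1$. Fewer than $2(q+1)\gamma n/\zeta=\alpha n$ vertices lie on more than $\zeta n$ stray edges. So $A_i\cup B_i$ contains a vertex that lies on at most $\zeta n$ stray edges, say in $A_i$, and then $|B_i|\ge(\delta-\zeta)n\ge\alpha n$. It follows that $B_i$ contains such a vertex too. Thus all $2k$ sets have size at least $(\delta-\zeta)n$. By the choice of $\zeta$, there is no good $(q+1)$-system.

If there is no good $1$-system, then $(i)$ holds. Otherwise there is $1\le k\le q$ such that a good $k$-system exists but a good $(k+1)$-system does not. Take a $k$-system with the fewest stray edges, and let $F_i$ be the bipartite graph between $A_i$ and $B_i$. All $2k$ sets have size at least $\alpha n$, so moving one vertex to another set still gives a $k$-system. By minimality, each vertex has at least as many neighbors in the partner of its own set as in any of the $2k$ sets. Hence $\delta(F_i)\ge\delta n/(2k)\ge2\alpha n$.

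Let $S\subseteq V(F_i)$ with $|S|\le|V(F_i)|/2$. If $|S|\le\alpha n$, then at least $\alpha n|S|\ge\gamma n|S|$ edges of $F_i$ leave $S$. If $|S|>\alpha n$, replace the pair $(A_i,B_i)$ by the two pairs $(A_i\cap S,B_i\cap S)$ and $(A_i\setminus S,B_i\setminus S)$. This gives a $(k+1)$-system, which is not good. So more than $\gamma n^2\ge\gamma n|S|$ edges of $F_i$ leave $S$.

Finally, $\chi(G)>2q\ge2k$, so one of the $2k$ sets spans an edge. This set and its partner satisfy $(ii)$. \done

\section{Proofs of Theorems~\ref{main1} and~\ref{main2}}\label{sec:main}

Both theorems follow from a criterion in which the number of vertices plays no part. Throughout this section, $D=1600\,b\ln(200b)$.

\begin{lemma}\label{lem:maker}
If $G$ has a $D$-rigid subgraph, then Maker wins the $(1:b)$ game $\mathcal{NC}_2(G)$.
\end{lemma}

\textbf{Proof.} Let $H$ be a connected $D$-rigid subgraph of $G$, and fix a root $o\in V(H)$. Maker's strategy is to claim an edge of $\partial s$ for every full patch $s$ of $H$.

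We first show that he can do this. Every patch satisfies $D\le\En_H(s)\le4|\partial s|$. Apply Lemma~\ref{key2} with $\beta=200b$, so that $8\beta\ln\beta=D$. Summing over full patches, we get
\[
\sum_s2^{-|\partial s|/b}\le\exp\Bigl(-\Bigl(\ln2-\frac12\Bigr)\frac{D}{4b}\Bigr)\sum_s\exp\Bigl(-\frac{|\partial s|}{2b}\Bigr)\le(200b)^{-400(\ln2-1/2)}<\frac12.
\]
So Theorem~\ref{thm:beck} provides the required strategy.

Now suppose that Maker has followed it and that his edges in $H$ form a bipartite graph. Color the component of $o$ in this graph properly with $\pm1$, giving $o$ the color $1$, and assign $0$ to all other vertices of $H$. This defines a patch $s$ whose rim contains no edge of Maker. Then neither does the rim of the full patch $\overline s$, a contradiction. Hence Maker owns an odd cycle. \done

\textbf{Proof of Theorem~\ref{main1}.} Since $128\cdot24\cdot1600<5\cdot10^6$, we have $\chi(G)>128\cdot24^{1+\log^*n}D$. By Lemma~\ref{key1}, $G$ has a $D$-rigid subgraph, and Lemma~\ref{lem:maker} applies. \done

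\textbf{Proof of Theorem~\ref{main2}.} All vertices of $G$ have the same capacity, say $\lambda$. By Lemma~\ref{lem:sphere}, $V(G)$ splits into eight sets, each inducing a graph of maximum degree at most $2\lambda$. So $\chi(G)\le16\lambda+8$. On the other hand, $\chi(G)\ge26000\,b\ln(200b)\ge16D+8$. Hence $G$ is $D$-rigid, and Lemma~\ref{lem:maker} applies. \done

\section{Proof of Theorem~\ref{main3}}\label{sec:dense}

\textbf{Proof.} Take $\gamma$ from Lemma~\ref{key3}, put $c=\gamma/3$, and let $b\le cn$. Maker's strategy depends on which property in that lemma holds.

\textbf{Case 1:} $G$ has property $(i)$. Games on graphs that are far from bipartite were studied in \cite{AHK}; here a greedy strategy suffices. Regard Maker's graph as a spanning subgraph of $G$. In each move he closes an odd cycle if he can, and otherwise claims a free edge joining two of his components. Suppose that he has not won and can do neither. His graph is a forest, so he has made fewer than $n$ moves, and Breaker owns fewer than $bn<\gamma n^2$ edges. By property $(i)$, a proper $2$-coloring of Maker's forest leaves some free edge of $G$ monochromatic. This edge either joins two components or closes an odd cycle, a contradiction.

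\textbf{Case 2:} $G$ has property $(ii)$, with sets $A,B$ and bipartite graph $F$. As in \cite{FGK}, Maker takes an edge inside $A$ and then connects its ends through $F$. Unlike there, he does not try to span $F$.

\textbf{Stage I:} Maker claims an edge $uv$ with $u,v\in A$.

\textbf{Stage II:} Maker grows two disjoint trees in $F$, starting from the single vertices $u$ and $v$. In each move he picks a tree with the smaller number of vertices, breaking ties arbitrarily, and claims a free edge of $F$ leaving it. The stage ends when this edge reaches the other tree.

We check that the required edge always exists. Let $S$ be the vertex set of the chosen tree. Then $|S|\le|V(F)|/2$, and the other tree has at most $|S|+1$ vertices. So Maker has made at most $2|S|$ moves, and Breaker owns at most $2b|S|<\gamma n|S|$ edges. At least $\gamma n|S|$ edges of $F$ leave $S$, and none of them is Maker's. Hence one of them is free.

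The trees cannot grow forever, so eventually Maker owns a path in $F$ from $u$ to $v$. It has even length, and together with $uv$ it forms an odd cycle. \done

It remains to show that condition $(iii)$ of Theorem~\ref{main3} is best possible. Let $\delta\le1/2$ and $q=\lfloor1/(2\delta)\rfloor$, and let $n$ be a multiple of $2q$. Take $q$ disjoint complete bipartite graphs with all sides of size $n/(2q)\ge\delta n$. Choose one vertex from each of the $2q$ sides, and add the missing edges among the chosen vertices. The resulting graph has minimum degree at least $\delta n$ and chromatic number exactly $2q$. If $b\ge2q^2$, then in his first move Breaker can take all the added edges that are still free. Maker then owns at most one edge between different bipartite graphs, and this edge lies on none of his cycles. So all his cycles are even, and Breaker wins.

\end{document}
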